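\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\RR{{\mathbb R}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand\E{\operatorname{\mathbb E{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm{d}}

\begin{document}
\title{A short proof of the local limit theorem for {\tt QuickSort} key comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as, Fill and Riordan~\cite{BFR} proved a local limit theorem for the number of comparisons that {\tt QuickSort} makes on $n$ keys, using many rounds of smoothing. We give a short proof by Fourier inversion. Its main step is an elementary induction showing that the characteristic functions decay exponentially, uniformly in~$n$. The proof also improves the error term from $O(n^{-19/18}\log n)$ to $O(n^{-2}\log^4 n)$.
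\end{abstract}

\section{Introduction}

To sort $n\ge 2$ distinct keys, {\tt QuickSort} compares one uniformly chosen key, the \emph{pivot}, with all the others. It then sorts the keys below the pivot and the keys above it in the same way, independently. Lists with fewer than two keys need no work. Let $Q_n$ be the total number of comparisons, and let $q_n=\E Q_n$.

By theorems of R\'egnier~\cite{Reg} and R\"osler~\cite{Roesler}, the normalized variable $Q_n^*=(Q_n-q_n)/n$ converges in distribution to a limit~$Q$. Tan and Hadjicostas~\cite{TH} showed that $Q$ has a density $f$, and Fill and Janson~\cite{FJ2} that $f$ may be taken continuous, indeed smooth. In~\cite{FJ1}, Fill and Janson asked whether the individual probabilities $\Pr(Q_n=x)$ are approximated by~$f$. Bollob\'as, Fill and Riordan~\cite{BFR} proved that they are, with a uniform error $O(n^{-1-\eps})$ for some $\eps>0$; their argument gives $O(n^{-19/18}\log n)$. We prove their theorem in the following stronger form, which allows any $\eps<1$.

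\begin{theorem}\label{main}
As $n\to\infty$,
\[
 \Pr(Q_n=x)=n^{-1}f\bigl((x-q_n)/n\bigr)+O\bigl(n^{-2}\log^4 n\bigr),
\]
uniformly over all integers $x$.
\end{theorem}

The proof in~\cite{BFR} starts from a semi-local limit theorem in~\cite{FJ1} and descends to intervals of length one through about $\log n$ scales. It uses a partial exposure of the execution tree, concentration inequalities, exponential tilting and the Berry--Esseen theorem, with a separate binomial argument at the last scale. We shall need none of these.

We follow instead the classical route of Fourier inversion. The whole difficulty on this route is to bound
\[
 a_n(t)=\bigl|\E e^{itQ_n}\bigr|
\]
throughout the range $|t|\le\pi$. The number $j$ of keys below the first pivot is uniform on $\{0,\ldots,n-1\}$. Given $j$, the variable $Q_n$ is $n-1$ plus the sum of independent copies of $Q_j$ and $Q_{n-1-j}$. So, for each fixed $t$, the numbers $a_n=a_n(t)$ satisfy
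\begin{equation}\label{rec}
 a_n\le\frac1n\sum_{j+k=n-1}a_ja_k\qquad(n\ge1),
\end{equation}
where $j$ and $k$ range over non-negative integers.

Since $(j+1)+(k+1)=n+1$, it is natural to try to prove a bound $a_n\le e^{-\beta(n+1)}$ by induction. Short lists violate any such bound; for instance, $a_0=1$. However, the global limit theorem keeps $a_j(t)$ away from $1$ when $j$ is of order $1/|t|$. If $\beta$ is a small multiple of $|t|$, the saving on these terms of~\eqref{rec} pays for the excess on the short lists, and the induction goes through.

For the characteristic function of the \emph{limit} $Q$, much is already known. Fill and Janson~\cite{FJ2} used the continuous analogue of~\eqref{rec} to obtain superpolynomial decay, and Zacharovas~\cite{Z} proved exponential decay by means of Laplace transforms. Liu~\cite{Liu} and Leckey~\cite{Leckey} derived decay from a non-lattice condition for general fixed-point equations. What we add is a bound for the discrete variables $Q_n$ that is uniform in~$n$. The idea that sublists of length about $r$ supply smoothness at scale $r$ comes from~\cite{BFR}, and our choice of $r$ of order $1/|t|$ is its Fourier counterpart.

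Section~\ref{sec_prelim} lists the known results that we use and deals with low frequencies. Section~\ref{sec_core} contains the induction, and Section~\ref{sec_complete} deduces Theorem~\ref{main}. In Section~\ref{sec_soft} we note what can be obtained from convergence in distribution with no rate.

\section{Preliminaries}\label{sec_prelim}

We use three standard facts about {\tt QuickSort}. They are taken, respectively, from R\'egnier~\cite{Reg}, from Knuth~\cite[Exercise~6.2.2-8]{Knuth} (see also \cite[Section~1]{FJ1}), and from Fill and Janson~\cite{FJ2}.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] The variables $Q_n$ and $Q$ can be defined on one probability space so that $M_n=(Q_n-q_n)/(n+1)$ is a martingale converging to $Q$ in $L^2$.
\item[\textup{(ii)}] $\Var Q_n=\sigma^2n^2+O(n\log n)$, where $\sigma^2=7-2\pi^2/3$.
\item[\textup{(iii)}] $Q$ has a continuous density $f$. \qed
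\end{enumerate}
\end{theorem}

Write $\psi_n(s)=\E e^{isQ_n^*}$ and $\psi(s)=\E e^{isQ}$, so that $|\psi_n(s)|=a_n(s/n)$. Neininger and R\"uschendorf~\cite{NR} obtained estimates of order $(\log n)/n$ for characteristic functions through the Zolotarev metric. The version we need follows directly from Theorem~\ref{known}.

\begin{lemma}\label{low}
Uniformly in $n\ge2$ and $s\in\RR$,
\[
 |\psi_n(s)-\psi(s)|=O\bigl((|s|+s^2\log n)/n\bigr).
\]
\end{lemma}

\begin{proof}
Let $D=Q-M_n$. By (i) we have $\E(D\mid M_n)=0$, and by (ii) we have $\E M_n^2=\sigma^2+O(n^{-1}\log n)$. Hence $\E Q^2=\sigma^2$ and
\[
 \E D^2=\E Q^2-\E M_n^2=O(n^{-1}\log n).
\]
(Bindjeme and Fill~\cite{BF} give the exact value.) Using $\E(D\mid M_n)=0$ again,
\[
 \bigl|\psi(s)-\E e^{isM_n}\bigr|
 =\bigl|\E\bigl[e^{isM_n}(e^{isD}-1-isD)\bigr]\bigr|\le\tfrac12s^2\E D^2 .
\]
Finally, $Q_n^*-M_n=M_n/n$, so $|\psi_n(s)-\E e^{isM_n}|\le |s|\E|M_n|/n\le\sigma|s|/n$.
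\end{proof}

\section{The core induction}\label{sec_core}

Our key lemma concerns only sequences of real numbers. It says that, under~\eqref{rec}, a fixed saving on a single block of indices forces exponential decay.

\begin{lemma}\label{core}
Let $r$ be a positive integer and let $0<\eta\le1/2$. Suppose that $a_0,a_1,\ldots\in[0,1]$ satisfy~\eqref{rec}, and that $a_n\le1-2\eta$ for $r\le n<4r$. Then
\[
 a_n\le2(1+\eta)^{-n/(4r)}\qquad\text{for all }n\ge0 .
\]
\end{lemma}

\begin{proof}
Put $u_n=(1+\eta)^{(n+1)/(4r)}a_n$. It suffices to show that $u_n\le2$ for all~$n$. The sequence $(u_n)$ also satisfies~\eqref{rec}, because $(j+1)+(k+1)=n+1$ in every term. For $n<4r$ we have $u_n\le(1+\eta)a_n$, so
\[
 u_n\le1+\eta\quad(0\le n<r),\qquad\qquad u_n\le1-\eta\quad(r\le n<4r).
\]

We show by induction that $u_n\le1$ for all $n\ge r$. Let $n\ge4r$, and assume this for the indices $r,\ldots,n-1$. If $j+k=n-1$, then $r\le\max(j,k)<n$, and so $u_ju_k\le u_{\min(j,k)}$. Among the $n$ pairs $(j,k)$, exactly $2r$ have $\min(j,k)<r$, and exactly $2r$ have $r\le\min(j,k)<2r$. Each of the other $n-4r$ pairs has $u_ju_k\le1$. Therefore
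\[
 nu_n\le 2r(1+\eta)+2r(1-\eta)+(n-4r)=n. \qedhere
\]
\end{proof}

The saving required by Lemma~\ref{core} comes from compactness. In the next statement, the lower bound $3\pi$ is chosen to exclude $n\le2$, when $Q_n$ is constant.

\begin{lemma}\label{gap}
There is a constant $\eta\in(0,1/2]$ such that $a_n(t)\le1-2\eta$ whenever $0<t\le\pi$ and $3\pi\le nt\le16\pi$.
\end{lemma}

\begin{proof}
The conditions imply $n\ge3$. For such $n$, the variable $Q_n$ takes each of two consecutive values with positive probability: the pivot may be the smallest key every time until three keys remain, and these may then cost either two or three comparisons. Hence $a_n(t)<1$ for $0<t\le\pi$, and by continuity
\[
 m_n:=\max\bigl\{a_n(t):\ 3\pi/n\le t\le\min(\pi,16\pi/n)\bigr\}<1 .
\]
Now $a_n(t)=|\psi_n(nt)|$, and convergence in distribution implies that $\psi_n\to\psi$ uniformly on compact sets. Since $Q$ has a density, $|\psi(s)|<1$ for all $s\ne0$. Thus
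\[
 \limsup_{n\to\infty}m_n\le\max_{3\pi\le s\le16\pi}|\psi(s)|<1,
\]
and so $\sup_{n\ge3}m_n<1$, as required.
\end{proof}

\begin{theorem}\label{decay}
There is a constant $c>0$ such that $|\psi_n(s)|\le2e^{-c|s|}$ for all $n\ge1$ and $|s|\le\pi n$. Consequently, $|\psi(s)|\le2e^{-c|s|}$ for all $s\in\RR$.
\end{theorem}

\begin{proof}
By symmetry we may assume that $t=s/n$ lies in $(0,\pi]$. Let $r=\lceil3\pi/t\rceil$, so that $3\pi\le rt\le4\pi$. Every $j$ with $r\le j<4r$ then satisfies $3\pi\le jt\le16\pi$. By Lemma~\ref{gap}, we may apply Lemma~\ref{core} to the sequence $(a_j(t))_{j\ge0}$, obtaining
\[
 |\psi_n(s)|=a_n(t)\le2(1+\eta)^{-n/(4r)}\le2(1+\eta)^{-s/(16\pi)}.
\]
Take $c=\log(1+\eta)/(16\pi)$. The bound on $\psi$ follows on letting $n\to\infty$.
\end{proof}

\section{Completing the proof}\label{sec_complete}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x$ be an integer and put $y=(x-q_n)/n$. The variable $Q_n$ is integer-valued, $f$ is continuous, and $\psi$ is integrable by Theorem~\ref{decay}. So Fourier inversion gives
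\begin{equation}\label{inv}
\begin{aligned}
 n\Pr(Q_n=x)&=\frac1{2\pi}\int_{-\pi n}^{\pi n}e^{-isy}\psi_n(s)\dd s,\\
 f(y)&=\frac1{2\pi}\int_{-\infty}^{\infty}e^{-isy}\psi(s)\dd s .
\end{aligned}
\end{equation}
Let $T=c^{-1}\log n$, and take $n$ large enough that $T\le\pi n$. Subtracting, and using Theorem~\ref{decay} for $|s|>T$, we find that
\[
 2\pi\bigl|n\Pr(Q_n=x)-f(y)\bigr|
 \le\int_{|s|\le T}|\psi_n(s)-\psi(s)|\dd s+\int_{|s|>T}4e^{-c|s|}\dd s .
\]
By Lemma~\ref{low}, the first integral is $O\bigl((T^2+T^3\log n)/n\bigr)=O(n^{-1}\log^4n)$. The second equals $8/(cn)$. Neither depends on $x$, and dividing by $n$ gives the result.
\end{proof}

\section{A softer version}\label{sec_soft}

The martingale and the variance formula were needed only for the rate. Apart from the description of the algorithm, Section~\ref{sec_core} uses just the facts that $Q_n^*$ converges in distribution and that the limit has a density. By Theorem~\ref{decay} and dominated convergence, $\psi_n\mathbf 1_{[-\pi n,\pi n]}\to\psi$ in $L^1(\RR)$. So these facts and~\eqref{inv} already give
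\[
 \Pr(Q_n=x)=n^{-1}f\bigl((x-q_n)/n\bigr)+o(n^{-1})
\]
uniformly in integers $x$, which is the softer theorem of \cite[Section~6]{BFR}.

\end{document}
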